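\documentclass[final,3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\begin{frontmatter}

\title{The time-dependent Schr\"odinger equation from classical motion along an extra dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Classical particles oscillating about a warped brane are studied under a white-noise force confined to the brane. The transverse motion is exactly harmonic in proper time, so in the Newtonian limit its phase records the classical action. We prove that the ensemble mean of the displacement, divided by an explicit function of time, converges to the solution of the time-dependent Schr\"odinger equation as the noise strength $D$ grows. This holds in every dimension and for every smooth time-dependent potential whose spatial derivatives of order two and higher are bounded. For a suitable preparation the convergence is in operator norm, with error $O(D^{-1/2})$. We compute the leading error and show that this rate is optimal. The earlier identification of the extra coordinate with the wave function covers only stationary, one-dimensional, classically allowed motion. Here the free particle, the uniform field and the oscillator are solved exactly at every $D$, and general bound-state spectra, the Coulomb problem and tunneling are obtained in the limit. The mean displacement is exponentially attenuated, and we show that attenuation cannot be avoided.
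\end{abstract}

\end{frontmatter}

\section{Introduction}

De Broglie attached a periodic phenomenon to every massive particle and obtained the old quantum conditions by asking that it stay in phase with a wave \cite{deBroglie}. An extra dimension offers a place for such an oscillation. Wesson found Compton-frequency oscillations in five-dimensional relativity \cite{Wesson}, and Rasouli et al.\ derived the Bohr--Sommerfeld rule from geodesic deviation on a brane \cite{Rasouli}. Jalalzadeh \cite{J} went further. In his model a particle of kinetic energy $E_k$ crosses the brane with angular frequency $2E_k/\hbar$. When time is eliminated, its extra coordinate $\psi$ obeys the stationary Schr\"odinger equation (SE) along the trajectory.

That result has three limitations. It describes no time evolution. It defines $\psi$ only at points that the trajectory visits, so it does not reach a classically forbidden region. Finally, its three-dimensional form requires an arc-length function $s(x)$ with $|\nabla s|=1$ and $\Delta s=0$. The identity
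\[
\tfrac12\Delta|\nabla s|^2=|\nabla^2s|^2+\nabla s\cdot\nabla\Delta s
\]
then gives $\nabla^2s=0$. The trajectories are parallel straight lines, and the problem is still one-dimensional. A recent single-trajectory model of Montes \cite{Montes} is also one-dimensional. It postulates a wavelet and a Maslov phase, and it yields exact eigenfunctions for the harmonic oscillator and semiclassical levels for the quartic one.

A second line of work uses ensembles of random paths. Nelson's mechanics \cite{Nelson} gives the full SE, but the drift of each particle depends on the state of the whole ensemble. This is the feature criticized in Ref.~\cite{J}. Regularizations of the Feynman integral \cite{Feynman} have no such feedback. It\^o \cite{Ito} used a Gaussian weight on the acceleration, and treated polynomial potentials of degree at most two and Fourier transforms of finite measures; see the review \cite{Klauder}. Daubechies and Klauder \cite{DK} used Brownian motion in both position and momentum. Their paths have no velocity, and the limit is the anti-normally ordered Hamiltonian. Maslov and Chebotarev \cite{MC} used momentum jumps whose law depends on the potential. Gaussian weights on the residual of Newton's equation are known in numerical work as Filinov filters \cite{Filinov,MM}.

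The closest physical proposal is that of Beniaminov \cite{Ben1,Ben2}, who combined de Broglie's oscillation with diffusion in phase space and obtained the SE asymptotically. In Ref.~\cite{Ben1} the position itself diffuses. In Ref.~\cite{Ben2} only the momentum does, but $p$ is replaced by $p+i\hbar\nabla_x$ in the friction term. The resulting operator no longer describes a force on an individual particle.

In this paper we remove the three limitations of Ref.~\cite{J}. We keep its particle action and use a warped bulk of the type considered in its appendix, in place of its self-induced extrinsic curvature. Each particle obeys Newton's law with a random force that depends on neither the potential nor the state. Let $\Phi(t,x)$ be the complex amplitude of the mean displacement along the extra dimension, and let $D$ be the strength of the force. Our main result (Theorem~\ref{main}) is that, for a suitable preparation of the ensemble,
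\[
\bigl\|\Phi(t)/\mathcal N(t)-\Psi(t)\bigr\|_{L^2}\le C(t,V)\,D^{-1/2}\|\Psi(0)\|_{L^2}
\]
for large $D$. Here $\Psi$ solves the time-dependent SE with potential $V$, and the explicit scalar $\mathcal N$ depends on neither $V$ nor $\Psi$. The idea of averaging $e^{iS/\hbar}$ over random paths belongs to the works just cited. To our knowledge, the convergence theorem for a Newtonian process with general potentials, its operator-norm form and its sharp rate are new.

Section~\ref{S2} derives the motion of one particle. Section~\ref{S3} recovers the Bohr--Sommerfeld rule and puts the ensemble equation in a nearly separated form. Section~\ref{S4} treats the exactly solvable examples. Section~\ref{S5} proves the main theorem and applies it to spectra and tunneling. Section~\ref{S6} discusses what has and has not been obtained. The analytic estimates are in the appendix.

\section{Newtonian dynamics of a semi-confined particle}\label{S2}

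Let the brane lie at $\psi=0$ in the mirror-symmetric bulk
\begin{equation}\label{metric}
ds^2=\cosh^2(\psi/\ell)\,g_{\mu\nu}(x)dx^\mu dx^\nu+d\psi^2 .
\end{equation}
A growing warp factor is known to produce oscillations about the brane \cite{DRST,GKN}. The action is
\begin{equation}
S=-m_0c\int\sqrt{-ds^2}+\int A_\mu(x)\,dx^\mu ,
\end{equation}
where $A_\mu$ is the confined electromagnetic potential multiplied by the charge. With $\sin z=\tanh(\psi/\ell)$, the line element becomes $\sec^2\!z\,(g_{\mu\nu}dx^\mu dx^\nu+\ell^2dz^2)$.

We take this geometry as a given background. For a flat brane it needs a bulk source that violates the null energy condition. The same action also describes a particle of variable mass $m_0\sec z$ in an unwarped bulk, as in confinement by a scalar field \cite{DR}. In that reading $\ell$ may depend on the species.

Let a dot denote the derivative with respect to the proper time $\tau$ of the projected path, measured with $g_{\mu\nu}$. Put
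\[
\omega_0=\frac c\ell,\qquad m=\frac{m_0\sec z}{\sqrt{1-\dot z^2/\omega_0^2}} .
\]
The Euler--Lagrange equations are
\begin{equation}\label{EL}
\nabla_{\dot x}(m\dot x_\mu)=F_{\mu\nu}\dot x^\nu,\qquad
\frac{d}{d\tau}(m\dot z)=-m(\omega_0^2-\dot z^2)\tan z ,
\end{equation}
with $F=dA$. Contracting the first with $\dot x^\mu$ shows that $m$ is constant. The projection therefore moves as an ordinary charged particle of mass $m$. For $\xi=\sin z=\tanh(\psi/\ell)$, the second equation gives
\begin{equation}\label{clock}
\boxed{\ddot\xi+\omega_0^2\xi=0,}\qquad
\xi_0^2:=\xi^2+\dot\xi^2/\omega_0^2=1-m_0^2/m^2 .
\end{equation}
No small-amplitude expansion has been made. We give all particles the same amplitude $\xi_0\in(0,1)$, and hence the same mass $m$.

Now choose
\[
g_{\mu\nu}dx^\mu dx^\nu=-\bigl(c^2+2V(t,x)/m\bigr)dt^2+|dx|^2,\qquad A_\mu dx^\mu=F(t)\cdot x\,dt .
\]
Then $d\tau/dt=(1-2L/mc^2)^{1/2}$, where $L=\frac12m|dx/dt|^2-V$. Define
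\begin{equation}
\hbar:=mc\ell,\qquad Z:=\xi_0^{-1}e^{i\omega_0t}\bigl(\xi+i\dot\xi/\omega_0\bigr).
\end{equation}
Thus $\ell$ is identified with the reduced Compton wavelength. Equation (\ref{clock}) implies $|Z|=1$ and
\[
\frac{dZ}{dt}=i\omega_0\Bigl(1-\frac{d\tau}{dt}\Bigr)Z
=\frac{iL}{\hbar}\,\frac{2}{1+\sqrt{1-2L/mc^2}}\,Z .
\]
As $c\to\infty$ at fixed $m$ and $\hbar$, the last fraction tends to one and the projected motion tends to $m\,d^2x/dt^2=-\nabla V+F(t)$. The electric force $F$ changes the trajectory but adds no term to the phase.

Finally, let $F$ be white noise, so that $\int_0^tF=\sqrt{2D}\,W_t$ with $W$ a standard Brownian motion. The solution depends continuously on this integral, so there is no ambiguity of interpretation. We arrive at
\begin{equation}\label{SDE}
\boxed{dX=\frac Pm\,dt,\qquad dP=-\nabla V(t,X)\,dt+\sqrt{2D}\,dW,\qquad
dZ=\frac i\hbar\Bigl(\frac{|P|^2}{2m}-V(t,X)\Bigr)Z\,dt .}
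\end{equation}

The potential in this derivation is gravitational. Other potentials lead to the same equations if they vary suitably across the brane. To first order in the amplitude, a potential energy $V(1+\gamma\psi^2/\ell^2)$ adds $2\gamma\omega_0V/\hbar$ to the squared frequency. For large $\omega_0$ it therefore adds $\gamma V/\hbar$ to the frequency, and $\gamma=1$ reproduces (\ref{SDE}). For $N$ equal masses with total potential $V$ and $\gamma=1/N$ for each, the product $Z=Z_1\cdots Z_N$ obeys (\ref{SDE}) in $3N$ dimensions. These couplings are additional assumptions.

All the results below are statements about (\ref{SDE}) with $X\in\mathbb R^n$, for any $n$. We call $V$ \emph{admissible} if it is real and smooth and
\[
M_j:=\sup_{t,x}\max_{|\beta|=j}|\partial_x^\beta V(t,x)|<\infty\qquad\text{for every }j\ge2 .
\]
For such $V$, the operator $H=-\frac{\hbar^2}{2m}\Delta+V$ has a unitary propagator $U(t,s)$ that preserves the Schwartz space \cite{Fujiwara}. We write $\Psi(t)=U(t,0)\Psi_0$ for the solution of
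\begin{equation}\label{SE}
i\hbar\,\partial_t\Psi=-\frac{\hbar^2}{2m}\Delta\Psi+V(t,x)\Psi,\qquad\Psi(0)=\Psi_0 .
\end{equation}
Throughout, $\Psi_0$ is a Schwartz function and $\|\cdot\|$ is the $L^2$ norm.

\section{The Bohr--Sommerfeld rule and the mean displacement}\label{S3}

\subsection{One trajectory}

Suppose first that $D=0$ and that $V$ is static. On an orbit of energy $E$ we have $L=2E_k-E$, so
\[
Z(t)=Z(0)\,e^{-iEt/\hbar}\exp\Bigl(\frac i\hbar\int_0^t2E_k\,dt'\Bigr).
\]
Relative to a reference oscillation of frequency $\omega_0+E/\hbar$, the particle beats at $2E_k/\hbar$. This is the frequency found in Ref.~\cite{J}. The beat closes on a periodic orbit exactly when $\oint P\cdot dX\in2\pi\hbar\mathbb Z$, which is de Broglie's form of the Bohr--Sommerfeld rule. The rule misses even the zero-point energy. The exact levels will come from the ensemble.

\subsection{The ensemble}

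Let each member of an ensemble feel its own realization of the noise, and define
\begin{equation}
\phi(t,x,p)=\mathbb E\bigl[Z_t\,\delta(x-X_t)\,\delta(p-P_t)\bigr],\qquad
\Phi(t,x)=\int\phi(t,x,p)\,dp .
\end{equation}
The density-weighted mean of the extra coordinate $\xi$ at $x$ is $\xi_0\operatorname{Re}(e^{-i\omega_0t}\Phi)$. We call $\Phi$ the mean displacement. Up to an overall constant, any Schwartz function $\phi_0$ is a possible initial value: distribute the particles with density $|\phi_0|$ and give them the phase $Z_0=\phi_0/|\phi_0|$. As shown in the appendix, $\phi$ is then the unique Schwartz solution of
\begin{equation}\label{kin}
\partial_t\phi=-\frac pm\cdot\nabla_x\phi+\nabla V\cdot\nabla_p\phi+D\Delta_p\phi+\frac i\hbar\Bigl(\frac{|p|^2}{2m}-V\Bigr)\phi .
\end{equation}
At $D=0$ this is the prequantum, or Koopman--van Hove, equation \cite{BGT}.

The noise defines a rate and a length,
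\begin{equation}
\Gamma=\sqrt{\frac{D}{m\hbar}},\qquad b=\sqrt{\frac{\hbar}{m\Gamma}} .
\end{equation}
We use two ways of preparing a state $\Psi_0$:
\begin{align}
\text{local:}\quad&\phi_0=\Psi_0(x)\,(2\pi m\hbar\Gamma)^{-n/2}e^{-|p|^2/(2m\hbar\Gamma)},\label{loc}\\
\text{matched:}\quad&\phi_0=(2\pi\hbar)^{-n}\int e^{ip\cdot y/\hbar}\,\Psi_0(x-y)\,e^{-|y|^2/(2b^2)}\,dy.\label{mat}
\end{align}
Both are linear in $\Psi_0$, independent of $V$, and satisfy $\Phi(0)=\Psi_0$. In the local preparation the velocities are Maxwellian, and a particle at $x$ starts with the phase of $\Psi_0(x)$.

\subsection{Separation of variables}

Set $\tilde\phi(x,y)=\int e^{-ip\cdot y/\hbar}\phi(x,p)\,dp$. Equation (\ref{kin}) becomes
\[
\partial_t\tilde\phi=-\frac{i\hbar}{2m}\bigl(\Delta_y+2\nabla_x\!\cdot\!\nabla_y\bigr)\tilde\phi
-\frac i\hbar\bigl(V(t,x)-y\cdot\nabla V(t,x)\bigr)\tilde\phi-\frac{D}{\hbar^2}|y|^2\tilde\phi .
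\]
In the variables $(q,y)$, with $q=x-y$, the differential operator in parentheses is $\Delta_y-\Delta_q$. Hence $u(t,q,\eta)=\tilde\phi(t,q+b\eta,b\eta)$ satisfies the exact equation
\begin{equation}\label{sep}
\boxed{\partial_tu=-\frac i\hbar H_qu+\Gamma\,(K-ir)\,u,\qquad\Phi(t,x)=u(t,x,0).}
\end{equation}
Here $H_q$ is the Schr\"odinger operator acting on $q$, and
\begin{equation}
K=-\frac i2\Delta_\eta-|\eta|^2 .
\end{equation}
With $y=b\eta$, Taylor's formula gives the coupling as
\begin{equation}\label{r}
r=\frac{V(t,q+y)-y\cdot\nabla V(t,q+y)-V(t,q)}{\hbar\Gamma}
=-\frac1{m\Gamma^2}\int_0^1s\;\eta\cdot\nabla^2V(t,q+sb\eta)\,\eta\;ds .
\end{equation}
Newton's force has cancelled the term linear in $\eta$. The noise has become a damping of $\eta$ that does not act on $q$. The two preparations read
\begin{equation}\label{u0}
u_0=\Psi_0(q+b\eta)\,e^{-|\eta|^2/2}\quad\text{(local)},\qquad
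u_0=\Psi_0(q)\,e^{-|\eta|^2/2}\quad\text{(matched)}.
\end{equation}

\section{Textbook examples solved exactly}\label{S4}

Write $\theta=\Gamma t$ and $\sigma=1-i$, so that $\sigma^2=-2i$. A prime denotes $d/d\theta$.

\subsection{Free particle and uniform field}

For $V=-F_0(t)\cdot x$ the coupling $r$ vanishes, and $u(t)=U(t,0)\,e^{\theta K}u_0$. Let
\begin{equation}\label{zeta}
\zeta(\theta)=\cosh\sigma\theta+\frac\sigma2\sinh\sigma\theta
=\frac{3-i}4\,e^{\sigma\theta}+\frac{1+i}4\,e^{-\sigma\theta}.
\end{equation}
Then $\zeta''=-2i\zeta$, $\zeta(0)=1$, $\zeta'(0)=-i$, and $0.4\le e^{-\theta}|\zeta|\le1.2$. Direct substitution shows that, for $\kappa\in\mathbb R^n$,
\begin{equation}\label{gauss}
e^{\theta K}e^{i\kappa\cdot\eta-|\eta|^2/2}
=\zeta^{-n/2}\exp\Bigl(-\frac a2|\eta|^2+\frac{i\kappa\cdot\eta}{\zeta}-\rho|\kappa|^2\Bigr),
\end{equation}
where
\[
a=\frac{i\zeta'}{\zeta},\qquad\rho=-\frac i2\int_0^\theta\zeta^{-2}\,d\theta'=\frac{\sigma\sinh\sigma\theta}{4\zeta}.
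\]
Powers of $\zeta$ are continued from $\theta=0$. Since $(\operatorname{Im}\zeta'\bar\zeta)'=-2|\zeta|^2$, we have
\begin{equation}\label{rea}
|\zeta|^2\operatorname{Re}a=-\operatorname{Im}\zeta'\bar\zeta=1+2\int_0^\theta|\zeta|^2d\theta'>0 .
\end{equation}
Also $a\to\bar\sigma$ as $\theta\to\infty$. The partial fraction expansion of $\coth$ gives
\[
\frac1\rho=2+\frac4\sigma\coth\sigma\theta=2+\frac{2i}{\theta}+\sum_{j\ge1}\frac{8\theta}{j^2\pi^2-2i\theta^2}.
\]
Thus $\operatorname{Re}(1/\rho)\ge2$, which implies $\operatorname{Re}\rho\ge0$ and $|\rho|\le\frac12$.

Define the normalizing factor
\begin{equation}\label{N}
\boxed{\mathcal N(t)=\zeta(\Gamma t)^{-n/2}.}
\end{equation}
Applying (\ref{gauss}) to each Fourier component of (\ref{u0}), we obtain
\begin{equation}\label{free}
\Phi(t)=\mathcal N(t)\,\Psi(t)\quad\text{(matched)},\qquad
\Phi(t)=\mathcal N(t)\,U(t,0)\,e^{\rho b^2\Delta}\Psi_0\quad\text{(local)}.
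\end{equation}
With the matched preparation, $\Phi/\mathcal N$ solves the time-dependent SE exactly at every noise strength. Spreading and interference of wave packets are included. With the local preparation, the initial state is also smoothed on the scale $b$, and
\begin{equation}\label{smooth}
\|e^{\rho b^2\Delta}\Psi_0-\Psi_0\|\le\tfrac12b^2\|\Delta\Psi_0\| .
\end{equation}

\subsection{The harmonic oscillator}

For $V=\frac12m\Omega^2|x|^2$ we find $r=-\Omega^2|\eta|^2/(2\Gamma^2)$. This does not depend on $q$, so (\ref{sep}) still separates. The Gaussian (\ref{gauss}) with $\kappa=0$ solves the $\eta$ equation if $\zeta$ is replaced by the solution of
\[
\zeta_\Omega''=-\bigl(2i+\Omega^2/\Gamma^2\bigr)\zeta_\Omega,\qquad\zeta_\Omega(0)=1,\qquad\zeta_\Omega'(0)=-i .
\]
Identity (\ref{rea}) continues to hold, so $\zeta_\Omega$ never vanishes. The matched preparation gives $\Phi(t)=\zeta_\Omega(\Gamma t)^{-n/2}\Psi(t)$ exactly. For fixed $t>0$, expanding the exponent of $\zeta_\Omega$ yields
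\begin{equation}\label{osc}
\frac{\Phi(t)}{\mathcal N(t)}=\Bigl(1+\frac{(1+i)\,n\Omega^2t}{8\Gamma}+O(\Gamma^{-2})\Bigr)\Psi(t).
\end{equation}
The limit contains the levels $\hbar\Omega(j+n/2)$. Because $\mathcal N$ does not depend on $\Omega$, the zero-point energy is not a matter of normalization. No Maslov phase has been inserted.

\section{Derivation of the time-dependent Schr\"odinger equation and tunneling}\label{S5}

\subsection{General potentials}

For a general potential, $r$ depends on $q$ and the variables do not separate. Let
\begin{equation}\label{eps}
k=\lfloor n/2\rfloor+1,\qquad
\mathcal M=\max_{2\le j\le k+2}b^{j-2}M_j,\qquad
\varepsilon=\frac{\mathcal M\,(1+\Gamma t)}{m\Gamma^2}.
\end{equation}
For fixed $V$ and $t$, we have $\varepsilon=O(\Gamma^{-1})=O(D^{-1/2})$ as $D\to\infty$.

\begin{theorem}\label{main}
There are constants $C,\varepsilon_0>0$, depending only on $n$, with the following property. Let $V$ be admissible, let $\Phi$ be the mean displacement of the classical process (\ref{SDE}), and let $\Psi$ solve (\ref{SE}). Suppose that $\varepsilon\le\varepsilon_0$.
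\begin{enumerate}
\item[(i)] For the matched preparation,
\begin{equation}\label{T1}
\boxed{\bigl\|\Phi(t)/\mathcal N(t)-\Psi(t)\bigr\|\le C\varepsilon\,\|\Psi_0\| .}
\end{equation}
\item[(ii)] For the local preparation,
\begin{equation}\label{T2}
\bigl\|\Phi(t)/\mathcal N(t)-\Psi(t)\bigr\|\le C\varepsilon\sum_{j=0}^kb^j\|\nabla^j\Psi_0\|+\frac{\hbar}{2m\Gamma}\|\Delta\Psi_0\| .
\end{equation}
\item[(iii)] For the matched preparation and fixed $V$, $\Psi_0$ and $t>0$, we have in $L^2$
\begin{equation}\label{T3}
\lim_{\Gamma\to\infty}\Gamma\Bigl(\frac{\Phi(t)}{\mathcal N(t)}-\Psi(t)\Bigr)
=\frac{1+i}{8m}\int_0^tU(t,s)\bigl[\Delta V(s,\cdot)\,\Psi(s)\bigr]ds .
\end{equation}
\end{enumerate}
\end{theorem}

The difficulty is that $|\mathcal N|$ is of order $e^{-n\Gamma t/2}$, so an estimate that is merely small in absolute terms is useless. Moreover, $K$ is not normal and $r$ is unbounded. Lemma~\ref{lin} of the appendix handles these points. It uses the norm
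\[
\|w\|_k^2=\sum_{|\alpha|+|\beta|\le k}\|\eta^\alpha\partial_\eta^\beta w\|^2_{L^2(dq\,d\eta)},
\]
which contains no derivatives or weights in $q$. It also uses space-time norms $\tn{\cdot}$ and $\tn{\cdot}_*$, defined in (\ref{norms}), of which the first dominates $\sup_\theta\|\cdot\|_k$.

\begin{proof}
Put $T_\theta=e^{\theta(K+n\sigma/2)}$ and $v(\theta)=e^{n\sigma\theta/2}\,U(\theta/\Gamma,0)^{-1}u(\theta/\Gamma)$. Since $U$ acts only on $q$, equation (\ref{sep}) becomes
\[
v'=(K+n\sigma/2)\,v-iBv,\qquad B(\theta)=U(\theta/\Gamma,0)^{-1}\,r\,U(\theta/\Gamma,0).
\]
Duhamel's formula on $0\le\theta\le\Theta:=\Gamma t$ reads $v=v^0+\mathcal Jv$, with
\[
v^0(\theta)=T_\theta u_0,\qquad(\mathcal Jw)(\theta)=-i\int_0^\theta T_{\theta-\theta'}B(\theta')w(\theta')\,d\theta' .
\]
Lemma~\ref{lin} gives $\tn{v^0}\le C\|u_0\|_k$ and $\tn{\mathcal Jw}\le C\varepsilon\tn w$. The norm $\tn v$ is finite because $v$ is a continuous Schwartz-valued function. If $\varepsilon_0$ is small enough, it follows that $\tn v\le2\tn{v^0}$, and therefore
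\begin{equation}\label{dyson}
\tn{v-v^0}\le C\varepsilon\|u_0\|_k,\qquad
\tn{v-v^0-\mathcal Jv^0}\le C\varepsilon^2\|u_0\|_k .
\end{equation}

The quantity of interest is
\begin{equation}\label{obs}
\Phi(t)/\mathcal N(t)=\bigl(e^{-\sigma\Theta}\zeta(\Theta)\bigr)^{n/2}\,U(t,0)\,v(\Theta,\cdot,0).
\end{equation}
The prefactor is bounded by (\ref{zeta}). Since $k>n/2$, Sobolev's inequality in $\eta$, integrated over $q$, gives $\|w(\cdot,0)\|\le C\|w\|_k$. Replacing $v$ by $v^0$ in (\ref{obs}) thus costs at most $C\varepsilon\|u_0\|_k$.

By (\ref{gauss}), the contribution of $v^0$ is $\Psi(t)$ for the matched preparation and $U(t,0)e^{\rho b^2\Delta}\Psi_0$ for the local one. By (\ref{u0}), $\|u_0\|_k$ is at most $C\|\Psi_0\|$ in the first case and $C\sum_{j\le k}b^j\|\nabla^j\Psi_0\|$ in the second. Together with (\ref{smooth}), this proves (i) and (ii).

For (iii), note that $\Gamma\varepsilon^2\to0$, so only $\mathcal Jv^0$ contributes to the limit. We have $v^0=\Psi_0(q)G_\theta(\eta)$, where
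\[
G_\theta=(e^{-\sigma\theta}\zeta)^{-n/2}e^{-a|\eta|^2/2}.
\]
By (\ref{rea}) and $a\to\bar\sigma$, the functions $G_\theta$ form a bounded set in the Schwartz space. They converge there to $A^{-n/2}e^{-\bar\sigma|\eta|^2/2}$, with $A=(3-i)/4$. Changing variables to $s=\theta'/\Gamma$ gives
\[
\Gamma\,U(t,0)(\mathcal Jv^0)(\Theta,\cdot,0)=-i\int_0^tU(t,s)\bigl[Y_s\Psi(s)\bigr]ds,\qquad
Y_s(q)=\Bigl[T_{\Gamma(t-s)}\bigl(\Gamma^2r(s,q,\cdot)\,G_{\Gamma s}\bigr)\Bigr](0).
\]
Estimates (\ref{Tbound}) and (\ref{rbound}) bound $Y_s(q)$ uniformly in $s$, $q$ and large $\Gamma$.

Fix $q$ and $0<s<t$. By (\ref{r}), $\Gamma^2r$ tends to $-\eta\cdot\nabla^2V(s,q)\eta/(2m)$, and it is dominated by a multiple of $|\eta|^2$. By (\ref{mehler}), the kernel $T_{\Gamma(t-s)}(0,\eta)$ tends boundedly to $(\bar\sigma/\pi)^{n/2}e^{-\bar\sigma|\eta|^2/2}$. Since
\[
(\bar\sigma/\pi)^{n/2}\int\eta_j\eta_l\,e^{-\bar\sigma|\eta|^2}d\eta=\frac{\delta_{jl}}{2\bar\sigma},
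\]
we get $Y_s(q)\to-A^{-n/2}\Delta V(s,q)/(4m\bar\sigma)$. The prefactor in (\ref{obs}) tends to $A^{n/2}$, and $i/\bar\sigma=(1+i)/2$. Dominated convergence now gives (\ref{T3}).
\end{proof}

Part (i) says that the map $\Psi_0\mapsto\Phi(t)/\mathcal N(t)$ extends to $L^2$ and converges to the propagator in operator norm.

Part (iii) shows that the rate $D^{-1/2}$ is optimal for this ensemble. For small $t$, the right-hand side of (\ref{T3}) is $(1+i)t\,\Delta V(0,\cdot)\Psi_0/(8m)+o(t)$. It has a component orthogonal to $\Psi(t)$ unless $\Delta V(0,\cdot)\Psi_0$ is a multiple of $\Psi_0$. In general, therefore, no other normalizing factor gives a better rate. To first order, the correction has the effect of adding $-(1-i)\hbar\,\Delta V/(8m\Gamma)$ to $H$. For the oscillator it agrees with the independent computation (\ref{osc}).

\subsection{Stationary states}

The stationary SE now follows in every dimension, without any assumption of separability or integrability.

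\begin{corollary}
Let $V$ be admissible and static, and let $\Pi_E$ be the orthogonal projection onto the $L^2$ solutions of $H\Psi=E\Psi$. For either preparation and every real $E$,
\[
\frac1T\int_0^Te^{iEt/\hbar}\,\frac{\Phi(t)}{\mathcal N(t)}\,dt\longrightarrow\Pi_E\Psi_0\qquad\text{in }L^2
\]
as $T\to\infty$ and $T/\Gamma\to0$.
\end{corollary}

\begin{proof}
The errors in (\ref{T1}) and (\ref{T2}) tend to zero uniformly on $[0,T]$. With $\Psi(t)$ in place of $\Phi/\mathcal N$, the statement is the mean ergodic theorem for the unitary group $e^{-it(H-E)/\hbar}$.
\end{proof}

The persistent frequencies of the normalized mean displacement are thus $\omega_0+E/\hbar$, where $E$ runs over the exact eigenvalues present in $\Psi_0$. The corresponding spatial profiles are the exact eigenfunctions.

\subsection{The Coulomb problem, walls and tunneling}

Singular potentials are reached by smoothing them on a scale $s$ that shrinks as $\Gamma$ grows.

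\begin{corollary}
Fix $t$ and $\Psi_0$, and use either preparation.
\begin{enumerate}
\item[(a)] Let $n=3$ and $V=-g/|x|$. Run (\ref{SDE}) with $V_s=-g(|x|^2+s^2)^{-1/2}$ and $s\propto\Gamma^{-2/7}$. Then $\|\Phi(t)/\mathcal N(t)-\Psi(t)\|=O(\Gamma^{-1/7})$.
\item[(b)] Let $n=1$ and let $V$ be a rectangular barrier on $[0,d]$. Run (\ref{SDE}) with its mollification $V_s$ on the scale $s\propto\Gamma^{-2/5}$. Then $\|\Phi(t)/\mathcal N(t)-\Psi(t)\|=O(\Gamma^{-1/5})$.
\end{enumerate}
In both cases $\Psi$ evolves with the unsmoothed potential $V$.
\end{corollary}

\begin{proof}
In both cases $V\in L^2+L^\infty$ and $n\le3$. The domain of $H$ is then the Sobolev space $H^2$, with equivalent graph norm \cite{RS}, so $\sup_{t'}\|\Psi(t')\|_{L^\infty}<\infty$. Scaling gives $\|V_s-V\|=O(s^{1/2})$. By Duhamel's formula, the Schr\"odinger solutions for $V_s$ and $V$ differ by $O(s^{1/2})$.

For large $\Gamma$ we have $b\le s$. In (a), $M_j=O(s^{-j-1})$, and hence $\varepsilon=O(s^{-3}\Gamma^{-1})$. In (b), $M_j=O(s^{-j})$, and hence $\varepsilon=O(s^{-2}\Gamma^{-1})$. Theorem~\ref{main} and the stated choices of $s$ complete the proof.
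\end{proof}

For a normalized incident packet, (b) shows that $\int_{x>d}|\Phi/\mathcal N|^2dx$ converges to the quantum probability of lying beyond the barrier. This includes packets whose energy is below the top. No complex trajectory or matching condition is needed. The noise carries individual particles across with real momenta, and their displacements cancel except for the quantum amplitude.

The infinite well and the bouncing particle are covered as well, though without a rate. Replace the wall by $j\chi$, where $\chi\ge0$ is admissible, positive exactly in the excluded region, and quadratic far away. By monotone convergence of forms \cite{Simon}, the resolvents converge strongly to that of the Dirichlet problem. So do the propagators, on states supported in the allowed region. It remains to choose $\Gamma_j$ so that $\varepsilon\to0$ in (\ref{T1}).

\subsection{Attenuation cannot be avoided}

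The factor $\mathcal N$ tends to zero as the error does. This is shared by all models in which particles start with density $|\Psi_0|$ and carry an amplitude $|Z|\le1$, because any such model satisfies $\|\Phi(t)\|_{L^1}\le\|\Psi_0\|_{L^1}$.

\begin{proposition}
Fix $t>0$ and $V=0$. Suppose that a sequence of models satisfies $\|\Phi_j(t)\|_{L^1}\le\|\Psi_0\|_{L^1}$ and $\Phi_j(t)/\mathcal N_j\to\Psi(t)$ in $L^2$ for all Schwartz $\Psi_0$, with constants $\mathcal N_j$ independent of $\Psi_0$. Then $\mathcal N_j\to0$.
\end{proposition}

\begin{proof}
If $|\mathcal N_j|\ge\nu>0$ along a subsequence, Fatou's lemma gives $\|\Psi(t)\|_{L^1}\le\nu^{-1}\|\Psi_0\|_{L^1}$ for all $\Psi_0$. For $\Psi_0=e^{-|x|^2/(2s^2)}$, the ratio of the two norms is $\bigl(1+\hbar^2t^2/(m^2s^4)\bigr)^{n/4}$. This is unbounded as $s\to0$.
\end{proof}

The proposition does not claim that the exponential attenuation of our model is the smallest possible.

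\section{Conclusions}\label{S6}

Can motion along an extra dimension reproduce wave mechanics beyond stationary one-dimensional problems? For the mean displacement of a randomly forced ensemble, it can. The five-dimensional equations of motion supply the phase, and Newton's force removes the leading coupling in (\ref{sep}). The noise suppresses the rest at the sharp rate $D^{-1/2}$. The result is the time-dependent SE in any dimension, with its exact spectra and its classically forbidden regions. No particle is guided by the ensemble, and superposition holds because averaging is linear.

The scope of the result should be kept in view. The wave function is an ensemble mean, and $|\Phi/\mathcal N|^2$ is the intensity of the coherent part of the oscillation. It is not the density of the particles, and we have derived neither the Born rule nor a theory of measurement. The coherent part is exponentially small, so the result is a statement of principle and not a practical sampling method. The bulk geometry is prescribed, and $\hbar$ is fixed through $\ell$ and not computed. The noise heats the particles, so the Newtonian limit is taken before $D\to\infty$. Friction, magnetic fields and spin are not treated.

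\appendix
\section{Regularity and the uniform estimate}

\subsection*{The kinetic equation}

Fix a continuous path $W$. In the variables $(X,P-\sqrt{2D}\,W)$, the first two equations of (\ref{SDE}) have a globally Lipschitz, divergence-free vector field. Their flow $\mathcal F_t$ therefore preserves volume. With $S_t$ the action along the trajectory,
\[
\phi(t)=\mathbb E\bigl[(e^{iS_t/\hbar}\phi_0)\circ\mathcal F_t^{-1}\bigr].
\]
On bounded time intervals, admissibility and Gr\"onwall's inequality bound all derivatives of $\mathcal F_t^{\pm1}$ of order at least one. The maps themselves grow at most linearly in $|x|+|p|+\max|W|$. The derivatives of $S_t$ grow at most polynomially in the same quantity. Since $\max|W|$ has all moments, $\phi$ is a continuous Schwartz-valued function of $t$.

It\^o's formula for $Z_t\chi(X_t,P_t)$, with $\chi$ a test function, gives (\ref{kin}) weakly. Its right-hand side is continuous in the Schwartz space, so the equation holds there. Uniqueness follows from $\frac d{dt}\|\phi\|^2=-2D\|\nabla_p\phi\|^2$.

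\subsection*{The uniform estimate}

Let $Q$ run over the monomials $\eta^\alpha\partial_\eta^\beta$ with $|\alpha|+|\beta|\le k$, and write $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$. Define
\[
\|w\|_\pm^2=\sum_Q\|\langle\eta\rangle^{\pm1}Qw\|^2 .
\]
These norms and $\|\cdot\|_k$ are invariant under unitary operators acting on $q$. Cover $[0,\Theta]$, where $\Theta=\Gamma t$, by the intervals $I_j=[j,j+1]\cap[0,\Theta]$, $j=0,\dots,\lfloor\Theta\rfloor$. Set
\begin{equation}\label{norms}
\tn w=\max_j\Bigl[\sup_{I_j}\|w\|_k+\Bigl(\int_{I_j}\|w\|_+^2\,d\theta\Bigr)^{1/2}\Bigr],\qquad
\tn f_*=\sum_j\Bigl(\int_{I_j}\|f\|_-^2\,d\theta\Bigr)^{1/2}.
\end{equation}

\begin{lemma}\label{lin}
Let $w$ be a Schwartz-valued solution of $w'=(K+n\sigma/2)w+f$ on $[0,\Theta]$. Then
\begin{equation}\label{L1}
\tn w\le C\bigl(\|w(0)\|_k+\tn f_*\bigr).
\end{equation}
Moreover, for every continuous Schwartz-valued $w$,
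\begin{equation}\label{L2}
\tn{Bw}_*\le C\varepsilon\tn w .
\end{equation}
The constants depend only on $n$.
\end{lemma}

\begin{proof}
\emph{Step 1: short intervals.} Since $K$ is quadratic in $(\eta,\partial_\eta)$, each commutator $[Q,K]$ is a linear combination of monomials of degree at most $k$. Also $\operatorname{Re}\langle Qw,KQw\rangle=-\||\eta|Qw\|^2$. Summing over $Q$ gives
\[
\frac12\frac d{d\theta}\|w\|_k^2+\|w\|_+^2\le C\|w\|_k^2+\|w\|_+\|f\|_- .
\]
By Young's and Gr\"onwall's inequalities, on any interval $I$ of length at most $2$ starting at $\theta_0$,
\begin{equation}\label{local}
\sup_I\|w\|_k^2+\int_I\|w\|_+^2\,d\theta\le C\Bigl(\|w(\theta_0)\|_k^2+\int_I\|f\|_-^2\,d\theta\Bigr).
\end{equation}

\emph{Step 2: long times without a source.} We have $K=-\frac\sigma2\bigl(-\bar\sigma^{-1}\Delta_\eta+\bar\sigma|\eta|^2\bigr)$. Mehler's formula holds for complex quadratic symbols with non-positive real part, and their semigroups preserve the Schwartz space \cite{Hormander}. It gives the kernel
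\begin{equation}\label{mehler}
T_\theta(\eta,\eta')=\Bigl(\frac{\bar\sigma\,e^{\sigma\theta}}{2\pi\sinh\sigma\theta}\Bigr)^{n/2}
\exp\Bigl(-\frac{\bar\sigma}2\bigl(|\eta|^2+|\eta'|^2\bigr)\coth\sigma\theta+\frac{\bar\sigma\,\eta\cdot\eta'}{\sinh\sigma\theta}\Bigr).
\end{equation}
For $\theta\ge2$ we have $|\coth\sigma\theta-1|\le0.04$ and $|\sinh\sigma\theta|^{-1}\le0.28$. The prefactor is then bounded, and the real part of the exponent is at most
\[
-\tfrac12\bigl(1-0.32\sqrt2\bigr)\bigl(|\eta|^2+|\eta'|^2\bigr)\le-\tfrac14\bigl(|\eta|^2+|\eta'|^2\bigr).
\]
Hence each $QT_\theta$ is Hilbert--Schmidt on $L^2(d\eta)$, uniformly for $\theta\ge2$. Using (\ref{local}) for $\theta\le2$, we obtain
\begin{equation}\label{Tbound}
\|T_\theta w\|_k\le C\|w\|_k\qquad\text{for all }\theta\ge0 .
\end{equation}
The same bound holds for functions of $\eta$ alone.

\emph{Step 3: summation.} Write $w=T_\theta w(0)+\sum_lw_l$, where $w_l$ has zero initial value and source $f\mathbf 1_{I_l}$. Estimates (\ref{Tbound}) and (\ref{local}) give $\tn{T_\theta w(0)}\le C\|w(0)\|_k$.

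The function $w_l$ vanishes before $I_l$ and is controlled on $I_l$ by (\ref{local}). Afterwards it equals $T_{\theta-l-1}w_l(l+1)$, so (\ref{Tbound}) and (\ref{local}) apply again. Thus $\tn{w_l}\le C\bigl(\int_{I_l}\|f\|_-^2\,d\theta\bigr)^{1/2}$. Summing over $l$ proves (\ref{L1}).

\emph{Step 4: the coupling.} Differentiating (\ref{r}) gives
\begin{equation}\label{rbound}
|\partial_\eta^\beta r|\le\frac{C\mathcal M}{m\Gamma^2}\,\langle\eta\rangle^2,\qquad|\beta|\le k .
\end{equation}
By Leibniz's rule, $\|rw\|_-\le C\mathcal M(m\Gamma^2)^{-1}\|w\|_+$. The same holds for $B$, by unitary invariance. There are at most $1+\Gamma t$ intervals $I_j$, and (\ref{L2}) follows from the definition of $\varepsilon$.
\end{proof}

\end{document}
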